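# On domains of singular elliptic operators via the Lax–Milgram lemma

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Zachhuber's theorem on the operator formally given by

$$Au\text{ “=” }(1-\Delta)u+\nabla V\cdot\nabla u+\xi u+\operatorname{div}(\rho u),$$

with $V\in\mathcal C^{\delta}$, $\xi\in\mathcal C^{-2+\delta}$ and divergence-free $\rho\in\mathcal C^{-1+\delta}$. The theorem provides a map $\Theta$ which parametrises a domain of $A$ by $H^2$, makes $A\Theta-(1-\Delta)$ of lower order, and is stable under regularisation. We show that one can take

$$\Theta=(A+\lambda)^{-1}(1-\Delta),\qquad\text{so that}\qquad A\Theta-(1-\Delta)=-\lambda\Theta .$$

The resolvent comes from one application of the Lax–Milgram lemma to an operator with bounded coefficients. No paraproducts, parametrices or frequency cut-offs are needed. We also correct a sign and an endpoint exponent in the original statement, and show by examples that it is false without either correction.

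## 1 Introduction

We consider, on the torus $\mathbb T^d$, the limit as $\varepsilon\to0$ of the operators

$$A_\varepsilon u:=(1-\Delta)u+\nabla V_\varepsilon\cdot\nabla u+(\xi_\varepsilon+c_\varepsilon)u+\operatorname{div}(\rho_\varepsilon u),\qquad \mathcal D(A_\varepsilon)=H^2. \tag{1}$$

The coefficients are smooth but converge only as distributions, and the constants $c_\varepsilon$ may diverge. Under a structural assumption, Zachhuber [14, Theorem 2] constructed a limiting operator $A$ together with a parametrisation $\Theta$ of its domain. His $\Theta$ is composed of an exponential transform, a paracontrolled ansatz and two paradifferential corrections. Each of the last three is inverted by means of frequency cut-offs and paraproduct estimates. We know of no other proof of the full statement.

The case $V=\rho=0$ is the *Anderson Hamiltonian*. For white noise, domains were constructed with paracontrolled distributions in [1] and [6], while Labbé [8] used regularity structures to construct the resolvent and defined the operator from it. The exponential transform of Hairer and Labbé [7], see also [3], was used in [6] to identify the form domain. The works closest to ours are those of Matsuda and van Zuijlen [9] and Mouzard and Ouhabaz [11], who construct the operator from the transformed quadratic form. They treat symmetric operators without drift and do not construct a map $\Theta$.

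Our tools are known. We take the two-sided exponential transform from [14, Section 2.1]. Writing a potential as a divergence goes back at least to Fukushima and Nakao [4], and absorbing a divergence-free drift into an antisymmetric matrix at least to Osada [13]. Our formulas for these two steps are those of Maz'ya and Verbitsky [10, Theorem I], with $1-\Delta$ in place of $-\Delta$; see also Gräfner and Perkowski [5]. Deducing norm resolvent convergence from convergence in $\mathcal L(H^1;H^{-1})$ is classical, see e.g. [12].

Our contribution consists of two observations. The structural assumption is enough to reduce the whole operator, drift included, to one with bounded coefficients. The resolvent obtained in this way already has every property required of $\Theta$.

**Assumption 1. (Structure of the coefficients)** *Let $\delta>\delta'>0$. For $\varepsilon\in(0,1)$, let $\xi_\varepsilon,V_\varepsilon,W_\varepsilon$ be smooth real functions, $\rho_\varepsilon$ a smooth real vector field with $\operatorname{div}\rho_\varepsilon=0$, and $c_\varepsilon\in\mathbb R$. Set*

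$$Z_\varepsilon:=(1-\Delta)W_\varepsilon-|\nabla W_\varepsilon|^2+\nabla W_\varepsilon\cdot\nabla V_\varepsilon+\xi_\varepsilon+c_\varepsilon,\qquad a_\varepsilon:=e^{2W_\varepsilon-V_\varepsilon}. \tag{2}$$

*We require that, as $\varepsilon\to0$:*

- *(a) $V_\varepsilon\to V$ and $W_\varepsilon\to W$ in $\mathcal C^\delta$;*
- *(b) $a_\varepsilon Z_\varepsilon$, $\ a_\varepsilon\rho_\varepsilon$, $\ a_\varepsilon\rho_\varepsilon\cdot\nabla V_\varepsilon$ and $a_\varepsilon\rho_\varepsilon\cdot\nabla W_\varepsilon$ converge in $\mathcal C^{-1+\delta'}$;*
- *(c) $\xi_\varepsilon$, $\rho_\varepsilon$ and $Z_\varepsilon$ converge in $\mathcal C^{-2+\delta}$, $\mathcal C^{-1+\delta}$ and $\mathcal C^{-1+\delta'}$ respectively.*

The main theorem needs only the first two conditions.

**Theorem 2.** *Under Assumption 1(a) and (b), there exist a closed, densely defined operator $(A,\mathcal D(A))$ on $L^2$, invertible maps $\Theta_\varepsilon\in\mathcal L(H^2)$ and a linear bijection $\Theta:H^2\to\mathcal D(A)$ such that the following hold for every $0<s<\min(\delta,1)$.*

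*i. $\Theta_\varepsilon\to\Theta$ in $\mathcal L(H^{2-s};H^s)$. In particular, $\Theta_\varepsilon\to\Theta$ in $\mathcal L(H^2;L^2)$ and $\mathcal D(A)=\Theta(H^2)\subset H^s$.*

*ii. $A_\varepsilon\Theta_\varepsilon-(1-\Delta)\to A\Theta-(1-\Delta)$ in $\mathcal L(H^{2-s};H^s)$.*

*iii. $\|A\Theta u\|_{L^2}+\|\Theta u\|_{L^2}\approx\|u\|_{H^2}$ for $u\in H^2$.*

*iv. The resolvent set of $A$ is nonempty, and for every $z$ in it, $(A_\varepsilon-z)^{-1}\to(A-z)^{-1}$ in $\mathcal L(L^2)$.*

**Remark 3. (Comparison with the statement in [14])** Part ii gives convergence in $\mathcal L(H^{2-\delta''};H^{\delta'})$ whenever $\delta',\delta''<\min(\delta,1)$, which makes the condition $\delta',\delta''\ll1$ of [14] explicit. Two points of the printed statement have to be corrected.

i. The weight is printed there as $e^{2W+V}$, because of sign errors in [14, (13)–(14)]. The weight that puts (1) in divergence form is $e^{2W-V}$, in agreement with [14, Example 4]. Equivalently, one may keep the printed weight and reverse the sign of $\nabla V_\varepsilon$ in (1) and (2); that version is Theorem 2 applied to $-V$. With neither change the theorem is false, see Example 9.

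ii. The inclusion $\Theta(H^2)\subset H^s$ is printed there with $s=\delta$. This is false for every choice of $\Theta$ in Example 10. For $\delta<1$ we obtain all $s<\delta$, and at the endpoint the space $B^\delta_{2,\infty}$. The endpoint and the regular range $\delta>1$ are treated in Remark 7.

**Notation:** Function spaces are over $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $d\geqslant1$, and operators act on complex-valued functions. We write $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2}$, $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ and

$$G:=(1-\Delta)^{-1},\qquad\text{so that}\qquad\Delta G=G-1 .$$

The bracket $\langle\cdot,\cdot\rangle$ extends the $L^2$ scalar product. Convergence in $\mathcal L(X;Y)$ means convergence in operator norm, and operators are identified with their continuous extensions. As in [14], a statement about $f_{(\varepsilon)}$ refers both to $f_\varepsilon$ and to its limit $f$. The standard facts we use are stated in Appendix A.

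## 2 Motivation behind the construction

Suppose that $A+\lambda$ is invertible. Then $\Theta=(A+\lambda)^{-1}(1-\Delta)$ maps $H^2$ onto $\mathcal D(A)$, and $A\Theta-(1-\Delta)=-\lambda\Theta$. This remainder maps $H^{2-s}$ to $H^s$ as soon as the resolvent maps $H^{-s}$ to $H^s$. The theorem therefore asks for a gain of only $2s$ derivatives.

An energy estimate gives such a gain. The operator $B=e^{W-V}(A+\lambda)e^W$ turns out to be in divergence form with bounded coefficients, and the resolvent factors as

$$H^{-s}\xrightarrow{\ e^{W-V}\ }H^{-1}\xrightarrow{\ B^{-1}\ }H^1\xrightarrow{\ e^{W}\ }H^{s}. \tag{3}$$

We now construct these three maps and show that each is the limit of its regularised version.

## 3 Rigorous construction of the resolvent

Assumption 1 remains true when $\delta$ and $\delta'$ are decreased, and the objects constructed below do not depend on $\delta$, $\delta'$ or $s$. In proving Theorem 2 we may therefore suppose that $0<s<\delta<1$. Since $\mathcal C^\delta$ is a Banach algebra, (a) implies

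$$e^{W_\varepsilon}\to e^W,\qquad e^{W_\varepsilon-V_\varepsilon}\to e^{W-V},\qquad a_\varepsilon\to a:=e^{2W-V}\qquad\text{in }\mathcal C^\delta. \tag{4}$$

**Lemma 4. (Divergence form)** *There are real antisymmetric matrix fields $S_\varepsilon$, real vector fields $g_\varepsilon,h_\varepsilon$ and real functions $m_\varepsilon$, all converging in $L^\infty$, such that the operators*

$$T_{(\varepsilon)}v:=-\operatorname{div}\big(a_{(\varepsilon)}\nabla v+S_{(\varepsilon)}\nabla v+h_{(\varepsilon)}v\big)+g_{(\varepsilon)}\cdot\nabla v+m_{(\varepsilon)}v$$

*satisfy $T_\varepsilon=e^{W_\varepsilon-V_\varepsilon}A_\varepsilon e^{W_\varepsilon}$ as maps from $H^1$ to $H^{-1}$.*

**Proof.** We fix $\varepsilon$ and omit it from the notation, so all coefficients are smooth. By density we may take $v$ smooth. The product rule, (2) and $\operatorname{div}\rho=0$ give

$$e^{-W}A(e^Wv)=-\Delta v-\nabla(2W-V)\cdot\nabla v+\rho\cdot\nabla v+(1-W+Z+\rho\cdot\nabla W)v .$$

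Multiplying by $a$, we get

$$e^{W-V}A(e^Wv)=-\operatorname{div}(a\nabla v)+b\cdot\nabla v+qv, \tag{5}$$

where

$$b:=a\rho,\qquad q:=a(1-W)+aZ+a\rho\cdot\nabla W .$$

Set $S_{ij}:=\partial_iGb_j-\partial_jGb_i$ and $h:=\nabla Gq$. Since $\sum_{i,j}S_{ij}\partial_i\partial_jv=0$ and $\Delta G=G-1$,

$$\begin{aligned}\operatorname{div}(S\nabla v)&=(Gb-b-\nabla G\operatorname{div}b)\cdot\nabla v,\\ \operatorname{div}(hv)&=(Gq-q)v+h\cdot\nabla v .\end{aligned}$$

Solving these identities for $b\cdot\nabla v$ and $qv$ and inserting the result in (5) gives the claimed formula, with

$$g:=Gb-\nabla G\operatorname{div}b+h,\qquad m:=Gq .$$

Now let $\varepsilon\to0$. By (a) and (b), the quantities $b$, $q$ and

$$\operatorname{div}b=2a\rho\cdot\nabla W-a\rho\cdot\nabla V$$

converge in $\mathcal C^{-1+\delta'}$. Both $G$ and $\nabla G$ are bounded from this space to $L^\infty$ (Lemma 11), so $S,h,g,m$ converge in $L^\infty$. $\square$

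**Lemma 5. (Inversion)** *There exist $\lambda,\varepsilon_0>0$ such that $B_{(\varepsilon)}:=T_{(\varepsilon)}+\lambda a_{(\varepsilon)}$ is an isomorphism from $H^1$ to $H^{-1}$ for $\varepsilon\leqslant\varepsilon_0$, and $B_\varepsilon^{-1}\to B^{-1}$ in $\mathcal L(H^{-1};H^1)$.*

**Proof.** The coefficients converge uniformly, so $B_\varepsilon\to B$ in $\mathcal L(H^1;H^{-1})$. For the same reason there are $\varepsilon_0,\kappa,K>0$ such that

$$a_{(\varepsilon)}\geqslant\kappa,\qquad|g_{(\varepsilon)}|+|h_{(\varepsilon)}|+|m_{(\varepsilon)}|\leqslant K\qquad\text{for }\varepsilon\leqslant\varepsilon_0 .$$

A real antisymmetric matrix $S$ satisfies $\operatorname{Re}(S\zeta\cdot\bar\zeta)=0$ for all $\zeta\in\mathbb C^d$. With $\lambda:=\frac12(1+K/\kappa)^2$, Young's inequality therefore gives

$$\operatorname{Re}\langle B_{(\varepsilon)}v,v\rangle\geqslant\kappa\|\nabla v\|_{L^2}^2-K\|\nabla v\|_{L^2}\|v\|_{L^2}+(\lambda\kappa-K)\|v\|_{L^2}^2\geqslant\frac\kappa2\|v\|_{H^1}^2. \tag{6}$$

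By the Lax–Milgram lemma, $B_{(\varepsilon)}$ has an inverse of norm at most $2/\kappa$. The convergence follows from $B_\varepsilon^{-1}-B^{-1}=B_\varepsilon^{-1}(B-B_\varepsilon)B^{-1}$. $\square$

The outer maps in (3) are covered by a standard estimate, whose proof we include.

**Lemma 6. (Hölder multipliers)** *Let $0<s<\gamma<1$. Multiplication by $f\in\mathcal C^\gamma$ is bounded from $H^1$ to $H^s$ and from $H^{-s}$ to $H^{-1}$, in both cases with norm $\lesssim\|f\|_{\mathcal C^\gamma}$.*

**Proof.** For $|y|\leqslant1$ we have

$$\begin{aligned}\|(fv)(\cdot+y)-fv\|_{L^2}&\leqslant\|f(\cdot+y)-f\|_{L^\infty}\|v\|_{L^2}+|y|\,\|f\|_{L^\infty}\|\nabla v\|_{L^2}\\&\lesssim|y|^\gamma\|f\|_{\mathcal C^\gamma}\|v\|_{H^1}.\end{aligned} \tag{7}$$

Since $\int_{|y|\leqslant1}|y|^{2\gamma-2s-d}\,dy<\infty$, the first bound follows from the description (10) of $H^s$ by differences. The second is its dual. $\square$

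## 4 Completing the proof of Theorem 2

**Proof. (Of Theorem 2)** Let $\varepsilon\leqslant\varepsilon_0$; for larger $\varepsilon$ we simply take $\Theta_\varepsilon=\mathrm{Id}$. Define

$$R_{(\varepsilon)}:=e^{W_{(\varepsilon)}}B_{(\varepsilon)}^{-1}e^{W_{(\varepsilon)}-V_{(\varepsilon)}},\qquad\Theta_{(\varepsilon)}:=R_{(\varepsilon)}(1-\Delta).$$

By (4) and Lemmas 5 and 6, each of the three factors in (3) converges in norm. Hence

$$R_\varepsilon\to R\quad\text{in }\mathcal L(H^{-s};H^s). \tag{8}$$

*The regularised operators.* By Lemma 4, $A_\varepsilon+\lambda=e^{V_\varepsilon-W_\varepsilon}B_\varepsilon e^{-W_\varepsilon}$. This is a bijection from $H^1$ to $H^{-1}$ with inverse $R_\varepsilon$. If $u\in H^1$ and $(A_\varepsilon+\lambda)u\in L^2$, then (1) shows that $(1-\Delta)u\in L^2$, since the coefficients are smooth. So $A_\varepsilon+\lambda$ restricts to a bounded bijection from $H^2$ to $L^2$, and $\Theta_\varepsilon$ is invertible in $\mathcal L(H^2)$.

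*The limiting operator.* Set

$$\mathcal D(A):=\{e^Wv:\ v\in H^1,\ Tv\in L^2\},\qquad A(e^Wv):=e^{V-W}Tv .$$

Then $(A+\lambda)(e^Wv)=e^{V-W}Bv$. The exponentials act as isomorphisms of $L^2$, so $A+\lambda$ is a bijection from $\mathcal D(A)$ to $L^2$ with bounded inverse $R$. Thus $A$ is closed and $\Theta$ is a bijection from $H^2$ to $\mathcal D(A)$. As $L^2$ is dense in $H^{-1}$, the space $B^{-1}(L^2)$ is dense in $H^1$. Hence $\mathcal D(A)=e^WB^{-1}(L^2)$ is dense in $L^2$.

*The four assertions.* Part i follows from (8). By construction,

$$A_{(\varepsilon)}\Theta_{(\varepsilon)}-(1-\Delta)=-\lambda\Theta_{(\varepsilon)}\quad\text{on }H^2, \tag{9}$$

so ii follows from i. The same identity gives

$$\|u\|_{H^2}\leqslant\|A\Theta u\|_{L^2}+\lambda\|\Theta u\|_{L^2}\leqslant\|u\|_{H^2}+2\lambda\|\Theta u\|_{L^2}\lesssim\|u\|_{H^2},$$

which is iii. Part iv for $z=-\lambda$ is contained in (8). For any other $z$ in the resolvent set of $A$, write

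$$A_{(\varepsilon)}-z=\big(1-(\lambda+z)R_{(\varepsilon)}\big)(A_{(\varepsilon)}+\lambda).$$

The first factor on the right is invertible on $L^2$ in the limit. By (8) it is invertible for small $\varepsilon$ as well, and its inverse converges in norm. This proves iv. $\square$

**Remark 7. (Regularity of the domain)** For $\delta<1$, estimate (7) says that $\mathcal D(A)\subset e^WH^1\subset B^\delta_{2,\infty}$.

For $\delta>1$, condition (c) extends the inclusion $\mathcal D(A)\subset H^s$ to $1<s<\min(\delta,2)$. Indeed, let $f\in L^2$ and $u_\varepsilon=R_\varepsilon f$. As $\varepsilon\to0$, the functions $e^{W_\varepsilon}$ stay bounded in $C^1$, so $u_\varepsilon$ is bounded in $H^1$. The drift $\nabla V_\varepsilon+\rho_\varepsilon$ is bounded in $L^\infty$, and integrating (2) shows that $c_\varepsilon$ is bounded. The field $k_\varepsilon:=\nabla G\xi_\varepsilon$ is bounded in $\mathcal C^{\delta-1}$, so by Lemma 6

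$$\xi_\varepsilon u_\varepsilon=(G\xi_\varepsilon)u_\varepsilon+k_\varepsilon\cdot\nabla u_\varepsilon-\operatorname{div}(k_\varepsilon u_\varepsilon)$$

is bounded in $H^{s-2}$. The equation $(A_\varepsilon+\lambda)u_\varepsilon=f$ now bounds $u_\varepsilon$ in $H^s$, whence $Rf\in H^s$. Exponents above $2$ are impossible even for $A=1-\Delta$.

**Remark 8. (Other changes of variables)** Our choice of $\Theta$ loses no generality, in the following sense. Suppose that $\Theta'\in\mathcal L(H^2;H^s)$ takes values in $\mathcal D(A)$ and that $E:=A\Theta'-(1-\Delta)\in\mathcal L(H^2;H^s)$. Applying $R=\Theta G$ to $(A+\lambda)\Theta'$ gives

$$\Theta'=\Theta(1+Q),\qquad Q:=G(E+\lambda\Theta')\in\mathcal L(H^2;H^{2+s}).$$

So all such maps agree with ours up to a smoothing correction. The construction in [14] additionally displays a paracontrolled expansion of the elements of $\mathcal D(A)$. That expansion is not part of the theorem, and we do not derive it.

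## 5 Two examples

These examples show that the corrections in Remark 3 are necessary. They play no role in the proof. We index by $n=\lceil1/\varepsilon\rceil$.

**Example 9. (The sign in the weight)** Let $\delta=\frac16$, $\delta'=\frac17$ and $W_n=0$, $\rho_n=0$, $c_n=0$. Put

$$I_j(t):=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta}\cos(j\theta)\,d\theta .$$

Then $I_j(-t)=(-1)^jI_j(t)$, and $I_1(t)\sim t/2$, $I_2(t)\sim t^2/8$ as $t\to0$. With $t_n=n^{-1/5}$, define

$$V_n:=t_n\cos(2\pi nx_1),\qquad\xi_n:=n^{1/2}\Big(\cos(4\pi nx_1)-\frac{I_2(t_n)}{I_1(t_n)}\cos(2\pi nx_1)\Big).$$

We have $V_n\to0$ in $\mathcal C^\delta$, $Z_n=\xi_n$ and

$$\mu_n:=\frac{\int e^{-V_n}\xi_n}{\int e^{-V_n}}=\frac{2n^{1/2}I_2(t_n)}{I_0(t_n)}\sim\frac{n^{1/10}}4 .$$

The three functions $\xi_n$, $e^{V_n}\xi_n$ and $e^{-V_n}(\xi_n-\mu_n)$ have mean zero, are $\frac1n$-periodic functions of $x_1$, and are $O(n^{1/2})$ in $L^\infty$. They contain only frequencies $|k|\geqslant n$, so their $\mathcal C^{-1+\delta'}$ norms are $O(n^{-1/2+\delta'})$ and tend to zero.

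The first two of these limits show that Assumption 1 holds with the printed weight $e^{2W_n+V_n}$ in place of $a_n$. The third shows that our conditions (a) and (b) hold for the operators $A_n-\mu_n$. By (6), there is then a fixed $\lambda$ such that for large $n$ and all $u\in H^2$,

$$\operatorname{Re}\langle e^{-V_n}(A_n-\mu_n+\lambda)u,u\rangle\geqslant0,\qquad\text{hence}\qquad\|A_nu\|_{L^2}\gtrsim(\mu_n-\lambda)\|u\|_{L^2}.$$

If $A_n\Theta_n$ is bounded in $\mathcal L(H^2;L^2)$, it follows that $\Theta_n\to0$ in that space. So $\Theta_n$ cannot have an injective limit.

**Example 10. (The endpoint $s=\delta$)** Let $0<\delta<1$ and

$$F_n:=C+\sum_{j=1}^nj^{-1/2}2^{-j\delta}\cos(2\pi2^jx_1),$$

with $C$ so large that $F_n\geqslant1$ for all $n$. Then $F_n$ converges in $\mathcal C^\delta$ to a function $F$, and $F\notin H^\delta$ because $\sum_j1/j=\infty$. Take

$$V_n=W_n=\log F_n,\qquad\xi_n=-(1-\Delta)W_n,\qquad\rho_n=0,\qquad c_n=0 .$$

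Then $Z_n=0$, so Assumption 1 holds with either sign in the weight. Formula (5) with $v=1$ gives $A_nF_n=(1-W_n)F_n$. If $(A_n-z)^{-1}\to(A-z)^{-1}$ for some operator $A$ and some $z$, then

$$F=(A-z)^{-1}\big((1-W-z)F\big)\in\mathcal D(A).$$

Thus $\mathcal D(A)\not\subset H^\delta$, however the domain is parametrised.

## A Function spaces and the Lax–Milgram lemma

With $(\Delta_j)_{j\geqslant-1}$ the Littlewood–Paley blocks, $\|f\|_{\mathcal C^\alpha}=\sup_j2^{j\alpha}\|\Delta_jf\|_{L^\infty}$. For $0<\alpha<1$, the space $\mathcal C^\alpha$ is the usual Hölder space, and $B^\alpha_{2,\infty}$ consists of those $u\in L^2$ with $\|u(\cdot+y)-u\|_{L^2}\lesssim|y|^\alpha$; see [2, Chapter 2]. For $0<s<1$, Plancherel's theorem gives

$$\|u\|_{H^s}^2\approx\|u\|_{L^2}^2+\int_{|y|\leqslant1}\frac{\|u(\cdot+y)-u\|_{L^2}^2}{|y|^{d+2s}}\,dy. \tag{10}$$

**Lemma 11. (Schauder estimate, see [2, Proposition 2.78])** *For every $\alpha\in\mathbb R$, the operators $G:\mathcal C^\alpha\to\mathcal C^{\alpha+2}$ and $\partial_iG:\mathcal C^\alpha\to\mathcal C^{\alpha+1}$ are bounded. In particular, both are bounded from $\mathcal C^{\alpha}$ to $L^\infty$ if $\alpha>-1$.*

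**Lemma 12. (Lax–Milgram)** *Let $B\in\mathcal L(H^1;H^{-1})$ and $c>0$ satisfy $\operatorname{Re}\langle Bv,v\rangle\geqslant c\|v\|_{H^1}^2$ for all $v\in H^1$. Then $B$ is invertible and $\|B^{-1}\|\leqslant1/c$.*
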